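\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bem}[1]{\textbf{#1}}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\xx}{\mathbf x}
\newcommand{\zero}{\mathbf 0}
\newcommand{\WW}{\overline W{}}
\newcommand{\minus}{\smallsetminus}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tot}{tot}

\begin{document}

\title[Cohen--Macaulay modules via framed irreducible resolutions]
{Cohen--Macaulay modules over arbitrary affine semigroup rings via
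framed irreducible resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miller proved that the quotient of a normal semigroup ring by a radical
monomial ideal is Cohen--Macaulay exactly when its minimal irreducible
resolution is linear.  Yanagawa gave a criterion for all modules when
the ring is simplicial and Cohen--Macaulay.  This paper removes the
hypotheses on both the ring and the module.  For every positive affine
semigroup~$Q$ we construct a \bem{frame}: one set of degrees
$U_F \supseteq Q$ for each face~$F$.  Truncating the summands of the
minimal injective resolution of any finitely generated $Q$-graded
module~$M$ along the frame gives a finite resolution of~$M$ by
Cohen--Macaulay modules, whose dimensions determine $\depth M$.  The
module~$M$ is Cohen--Macaulay if and only if it has a linear resolution
by sums of coprimary Cohen--Macaulay modules, and a Zeeman spectral
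sequence then supplies one.  The same spectral sequence collapses
at~$E^2$ if and only if $M$ is sequentially Cohen--Macaulay.  Both
earlier criteria are special cases.  Ordinary irreducible resolutions
suffice for all modules only in Yanagawa's case.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a field~$k$ and an affine semigroup $Q \subseteq \ZZ^d$ with
$\ZZ Q = \ZZ^d$ and $Q \cap -Q = \{\zero\}$.  Let $M \neq 0$ be a
finitely generated $\ZZ^d$-graded $k[Q]$-module.  After a shift of the
grading we may assume that $M$ is \bem{$Q$-graded}, that is, zero in all
degrees outside~$Q$.  The main examples are the quotients of $k[Q]$ by
monomial ideals.  Discarding the degrees outside~$Q$ from the minimal
injective resolution of~$M$ leaves a finite resolution~$\WW^\bullet$
by sums of quotients of $k[Q]$ by irreducible ideals.  This is Miller's
minimal irreducible resolution \cite[Theorem~2.4]{Mil}.

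When $Q$ is normal and $M = k[Q]/I$ with $I$ radical, Miller showed that
$M$ is Cohen--Macaulay if and only if $\WW^i$ is pure of dimension
$\dim M - i$ for all~$i$, and if and only if the first page of a Zeeman
spectral sequence has a single column \cite[Theorem~4.2]{Mil}.  For
$Q = \NN^d$ this is Alexander dual to the Eagon--Reiner theorem
\cite{ER}.  The strongest extensions known to us are Yanagawa's
\cite[Theorem~2.6 and Section~3]{Yan}.  They give the formula
\begin{equation}\label{eq:depth}
  \depth M \;=\; \min\{\, i + \dim \WW \mid
  \WW \text{ is an indecomposable summand of } \WW^i \,\}
\end{equation}
for squarefree modules when $Q$ is normal, and for all~$M$ when $k[Q]$
is simplicial and Cohen--Macaulay.  Yanagawa also found an irreducible
ideal with non-Cohen--Macaulay quotient in the normal ring
$k[x,y,z,w]/(xz-yw)$, where \eqref{eq:depth} therefore fails
\cite[Example~2.5]{Yan}.

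Here we treat all~$Q$ and all~$M$, in three steps:
\begin{itemize}
\item
Construct a \bem{frame} on~$Q$, which prescribes a set of
degrees~$U_F$ for each face~$F$.
\item
Prove that minimal injective resolutions stay exact when each summand
with face~$F$ is truncated to~$U_F$ instead of~$Q$.
\item
Read off depth and the Cohen--Macaulay property from the truncated
resolution, and from a Zeeman double complex attached to~$M$.
\end{itemize}

The defect of truncation to~$Q$ is that a slice of~$Q$ parallel to a
face~$F$ need not span a Cohen--Macaulay $k[F]$-module.  It is easy to
enlarge the slices until they do.  But the enlargement depends on~$F$,
and truncating different summands in different ways tends to destroy
exactness.  The definition of a frame (Definition~\ref{d:frame})
includes a topological condition that prevents this.  The polyhedral
core of the paper is Theorem~\ref{t:frame}, which says that frames
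always exist.

The resulting \bem{minimal framed irreducible resolution} is finite and
has Cohen--Macaulay terms (Theorem~\ref{t:res}).  The main result,
Theorem~\ref{t:cm}, proves \eqref{eq:depth} for this resolution, and
extends Miller's equivalences, with no assumption on $Q$ or~$M$ beyond
those in the first paragraph.  For radical monomial ideals in seminormal
semigroup rings the criterion is again strict linearity, and for
normal~$Q$ the resolution is then exactly Miller's
(Corollary~\ref{c:semi}).  Theorem~\ref{t:sharp} shows that the change
of truncation is necessary: with ordinary irreducible resolutions,
\eqref{eq:depth} holds for all~$M$ only if $k[Q]$ is simplicial and
Cohen--Macaulay.  Finally, Theorem~\ref{t:seq} characterizes
sequentially Cohen--Macaulay modules by collapse of the spectral
sequence.

\subsection*{Notational conventions}
The faces of~$Q$ include $\zero$ and~$Q$.  For a face~$G$, write $G_+$
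for the real cone it generates, $P_G$ for the prime ideal with
$k[Q]/P_G = k[G]$, and $\mm = P_\zero$.  Let $\tau_1,\ldots,\tau_m$ be
the primitive integer functionals defining the facets $F_1,\ldots,F_m$
of~$Q$, nonnegative on~$Q$.  The functional
$\lambda_G = \sum_{F_i \supseteq G} \tau_i$ vanishes on~$G$ and is at
least~$1$ on $Q \minus G$.  If $G$ is a facet of a face~$H$, then
$\sigma_{G,H}$ denotes a functional on $\RR H$ that vanishes on~$G$ and
is positive on $H \minus G$.

Fix an incidence function~$\varepsilon$ on the faces.  A difference of
two subcomplexes of the face poset has a cellular chain complex
over~$k$, with $F$ in degree $\dim F$.  We call it \bem{acyclic} if this
chain complex is exact.  The origin counts as a cell, so the homology of
a subcomplex is the shifted reduced homology of a cross-section.  In
particular, the empty set of faces is acyclic, and so is every interval
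$\{F \mid G \subseteq F \subseteq H\}$ with $G \neq H$.

Modules and their maps are $\ZZ^d$-graded.  We write $N[\ZZ F]$ for the
localization of~$N$ that inverts the monomials of~$F$, and
$N_S = \bigoplus_{\beta \in S} N_\beta$.  If $S + Q \subseteq S$, then
$N \mapsto N_S$ is an exact subfunctor of the identity.  We use the
following standard facts \cite{GW}, \cite[Chapter~11]{MS}.  The
indecomposable injectives are the modules $k\{\alpha + E_G\}$ spanned by
the monomials with exponents in $\alpha + E_G$, where
$E_G = \ZZ G - Q$.  Localization along~$F$ fixes such a module if
$F \subseteq G$ and kills it otherwise.  Its submodule annihilated
by~$P_G$ is $k\{\alpha + \ZZ G\}$.  The minimal injective
resolution~$J^\bullet$ of a finitely generated module has finitely many
summands in each cohomological degree, and the differential of
$J^\bullet[\ZZ G]$ kills every element annihilated by~$P_G$.  We also
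use the \bem{depth lemma}: an exact sequence
$0 \to N \to L^0 \to \cdots \to L^r \to 0$ of finitely generated modules
gives $\depth N \geq \min_i (i + \depth L^i)$.

\section{Frames}\label{sec:frames}

\begin{defn}\label{d:frame}
A \bem{frame} on~$Q$ is a family~$U$ of subsets $U_G \subseteq \ZZ^d$,
indexed by the faces of~$Q$, with the following properties.
\begin{enumerate}
\item[(F1)]
$Q \subseteq U_G$ and $U_G + Q \subseteq U_G$; and $U_F \subseteq U_G$
whenever $F \supseteq G$.
\item[(F2)]
$U_G \cap (\RR G - Q_+) \subseteq G_+$; and for each
$\alpha \in \ZZ^d$, only finitely many cosets of $\ZZ G$ meet
$U_G \cap (\alpha + E_G)$.
\item[(F3)]
Each nonempty \bem{slice} $U_G \cap (\gamma + \ZZ G)$ spans a finitely
generated Cohen--Macaulay $k[G]$-module of dimension $\dim G$.
\item[(F4)]
If $F \neq \zero$ and $\beta \in Q + \ZZ F$, then the subcomplex
$\Delta_\beta(F) = \{G \subseteq F \mid \beta \in U_G\}$ is acyclic.
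\end{enumerate}
\end{defn}

\begin{example}\label{e:square}
Let $Q = \{a \in \NN^4 \mid a_1 + a_3 = a_2 + a_4\}$, the cone over a
square, with facets $F_i = \{a_i = 0\}$ indexed modulo~$4$.  Set
$U_Q = Q$ and
\[
  U_{F_i} = \{a \in \ZZ Q \mid a_j \geq 0 \text{ for } j \neq i+2\},
\]
and let $U_G$ be the union of the $U_{F_i}$ with $F_i \supseteq G$ when
$\dim G \leq 1$.  For $G \neq Q$ the nonempty slices of~$U_G$ are
translates of~$G$, and (F1)--(F3) are immediate.  A point
$\beta \notin Q$ lies in at most one~$U_{F_i}$.  If it lies in
$U_{F_i}$, then $\Delta_\beta(F)$ consists of the faces of $F \cap F_i$.
This intersection is nonzero unless $F \subseteq F_{i+2}$, in which case
$\beta \notin Q + \ZZ F$.  Hence (F4) holds.
\end{example}

\begin{thm}\label{t:frame}
Every affine semigroup~$Q$ with $Q \cap -Q = \{\zero\}$ has a frame.
\end{thm}

The proof takes three lemmas.  The first builds piecewise linear
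projections onto the spans of the faces, from the top dimension down.
Each projection is steep compared with all those built before it.

\begin{lemma}\label{l:proj}
There are sets $A_G \subseteq \RR^d$ and maps
$\pi_G\colon \RR^d \to \RR G$, one for each face~$G$, such that:
\begin{enumerate}
\item[(a)]
$A_Q = \RR^d$, and for $G \neq Q$,
\[
  A_G = \bigcup_{H} \{x \in A_H \mid \sigma_{G,H}(\pi_H x) \geq 0\},
\]
the union being over the faces~$H$ that have $G$ as a facet.
\item[(b)]
$\pi_G$ is continuous, commutes with nonnegative scalars, and maps
$\QQ^d$ into~$\QQ^d$.  It satisfies $\pi_G(x+y) = \pi_G x + y$ for
$y \in \RR G$, and $\pi_G(x+q) \in \pi_G x + G_+$ for $q \in Q_+$.
\item[(c)]
$A_G$ is closed, contains~$\zero$, and is stable under nonnegative
scalars and under addition of $Q_+ + \RR G$.  Moreover
$A_G \cap (\RR G - Q_+) = \RR G$.
\item[(d)]
If $x \in A_G \minus \RR G$, then $x - \pi_G x \notin A_H$ for every
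face $H \not\supseteq G$ with $\dim H \geq \dim G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pi_Q$ be the identity, and proceed by descending induction on
dimension.  In a given dimension, first define all the sets~$A_G$
by~(a).  The first sentence of~(c) follows from (b) and~(c) for the
faces~$H$, and it gives $\RR G \subseteq A_G$.  Now let
$x \in A_G \cap (\RR G - Q_+)$, and choose $H$ with $x \in A_H$ and
$\sigma_{G,H}(\pi_H x) \geq 0$.  Then $x \in \RR H$ by~(c) for~$H$, so
$x = \pi_H x \in H_+ + \RR G$.  Thus both $x$ and $-x$ lie in
$Q_+ + \RR G$, which forces $x \in \RR G$.  This proves~(c).

Next fix one face~$G$ of the given dimension.  Choose $f \in G$ in the
relative interior of~$G_+$, and a rational linear projection~$\ell$ of
$\RR^d$ onto~$\RR G$.  The set~$B$ of unit vectors in
$A_G \cap \ker \ell$ is compact.  Since $\RR G - Q_+$ is cut out by the
inequalities $\tau_i \leq 0$ with $F_i \supseteq G$, part~(c) shows that
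$\max_{F_i \supseteq G} \tau_i$ is positive on~$B$.  Hence for a large
integer~$s$ the function
\[
  \phi = \lambda_G + s \max_{F_i \supseteq G} \tau_i
\]
is at least~$1$ on~$B$.  It is invariant under translation by $\RR G$,
and $\phi(x+q) \geq \phi(x) + \lambda_G(q)$ for $q \in Q_+$.  For a
positive integer~$t$, set
\[
  \pi_G x = \ell(x) + t\,\phi(x) f.
\]
We claim that (b) and~(d) hold for $t \gg 0$.

Only the last assertion of~(b) needs proof.  It suffices that the linear
map $q \mapsto \ell(q) + t\lambda_G(q) f$ send the finitely many
generators of~$Q$ into~$G_+$.  It fixes those in~$G$.  The others have
$\lambda_G(q) > 0$, so they land in~$G_+$ for large~$t$.

In~(d) we may translate $x$ by $\RR G$ and rescale it, so assume
$x \in B$.  Then
\[
  x - \pi_G x = t\phi(x)\Bigl(\frac{x}{t\phi(x)} - f\Bigr)
\]
is a positive multiple of a point within distance $1/t$ of~$-f$.  The
sets~$A_H$ in question are already defined and do not depend on~$t$.
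None contains~$-f$, by~(c), because $f \notin \RR H$.  As they are
closed cones, (d) holds for large~$t$.
\end{proof}

Fix such data, and define
\begin{equation}\label{eq:U}
  U_G = \{\beta \in \ZZ^d \cap A_G \mid \pi_G \beta \in G_+\}.
\end{equation}
Given $\beta \in \ZZ^d$, call a face~$G$ \bem{active} if
$\beta \in A_G$.  For $y \in \RR G$ put
\[
  V_G(y) = \{K \subseteq G \mid \sigma_{G',G}(y) < 0
  \text{ for every facet $G'$ of $G$ containing the face $K$}\}.
\]
This set always contains~$G$, and it equals $\{G\}$ exactly when
$y \in G_+$.

\begin{lemma}\label{l:least}
If $G$ is active and $K \in V_G(\pi_G \beta)$, then every active face
containing~$K$ contains~$G$.
\end{lemma}

\begin{proof}
Let $F \supseteq K$ be active, let $y = \pi_G\beta$, and let $f$ lie in
the relative interior of~$G_+$.  The cone $G_+ + \RR K$ is cut out in
$\RR G$ by the inequalities $\sigma_{G',G} \geq 0$ for the facets
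$G' \supseteq K$.  These hold strictly at~$-y$.  So $-y$ and
$-y - \epsilon f$ lie in $G_+ + \RR K \subseteq Q_+ + \RR F$ for some
$\epsilon > 0$.  By Lemma~\ref{l:proj}(c),
\[
  \beta - y \in A_F \qquad\text{and}\qquad
  \beta - y - \epsilon f \in A_F.
\]

Suppose first that $\dim F \geq \dim G$ and $F \not\supseteq G$.  If
$\beta \notin \RR G$, the first membership contradicts
Lemma~\ref{l:proj}(d).  If $\beta \in \RR G$, then $y = \beta$, and the
second gives $-f \in A_F$, contradicting Lemma~\ref{l:proj}(c).  So the
lemma holds when $\dim F \geq \dim G$.

Now suppose $\dim F < \dim G$.  Repeated use of Lemma~\ref{l:proj}(a)
gives active faces $H' \subset H$ containing~$F$, with $H'$ a facet
of~$H$, with $\dim H = \dim G$, and with
$\sigma_{H',H}(\pi_H\beta) \geq 0$.  The first case shows $H = G$.
Since $K \subseteq H'$, this contradicts $K \in V_G(y)$.
\end{proof}

The last lemma is the visibility argument used to compute the local
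cohomology of normal semigroup rings; see \cite[Section~6.3]{BH}.

\begin{lemma}\label{l:visible}
If $y \in \RR G \minus G_+$, then $V_G(y)$ is acyclic.
\end{lemma}

\begin{proof}
The set $V_G(y)$ is the complement, among the faces of~$G$, of the
subcomplex~$\Sigma$ generated by the facets~$G'$ with
$\sigma_{G',G}(y) \geq 0$.  As $G \neq \zero$, the set of all its faces
is acyclic.  So it suffices to show that $\Sigma$ is acyclic, and we may
assume that $\Sigma$ is nonempty.  Adding a small interior vector
of~$G_+$ to~$y$, we may also assume that no $\sigma_{G',G}$ vanishes
at~$y$.  Some $\sigma_{G',G}$ is positive at~$-y$, so there is a
functional that is positive at~$-y$ and on $G_+ \minus \{\zero\}$.  Its
level set through~$-y$ cuts $G_+$ in a polytope that does not
contain~$-y$.  The cross-section of~$\Sigma$ is the part of the boundary
of this polytope visible from~$-y$.  It is contractible, since
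projection from~$-y$ maps it homeomorphically onto a convex set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frame}]
We check that \eqref{eq:U} defines a frame.

(F1): Parts (b) and~(c) of Lemma~\ref{l:proj} give $\zero \in U_G$ and
$U_G + Q \subseteq U_G$.  For the nesting, let $\beta \in U_H$ and let
$G$ be a facet of~$H$.  All facets of~$H$ are active, by
Lemma~\ref{l:proj}(a).  If $\pi_G\beta \notin G_+$, then
$V_G(\pi_G\beta)$ contains a facet~$G'$ of~$G$.  The other facet of~$H$
containing~$G'$ is active and does not contain~$G$, against
Lemma~\ref{l:least}.  Hence $\beta \in U_G$.

(F2): The first assertion holds because
$A_G \cap (\RR G - Q_+) = \RR G$, on which $\pi_G$ is the identity.  For
the second, the image of $A_G \cap (\alpha + \RR G - Q_+)$ in
$\RR^d/\RR G$ is bounded.  Otherwise, rescaling an unbounded sequence to
unit length and passing to a limit would give a point of
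$A_G \cap (\RR G - Q_+)$ outside $\RR G$.  A bounded set contains
finitely many points of the image of~$\ZZ^d$, and $\ZZ G$ has finite
index in $\ZZ^d \cap \RR G$.

(F3): If the slice in $\gamma + \ZZ G$ is nonempty, then
$\gamma \in A_G$, and the slice is a translate of
$(\pi_G\gamma + \ZZ G) \cap G_+$.  Choose a positive integer~$r$ with
$\pi_G\gamma \in \frac 1r \ZZ G$.  The normal semigroup ring
$k[\frac 1r \ZZ G \cap G_+]$ is finite over $k[G]$, and it is
Cohen--Macaulay by Hochster's theorem \cite{Hoc}.  Decomposing it by
cosets of $\ZZ G$ exhibits the span of our slice as a direct summand
over $k[G]$.  (This is the usual argument for conic modules
\cite{BG}.)

(F4): Fix~$\beta$.  For each face~$K$, choose an active face
$\rho(K) \supseteq K$ of least dimension; one exists because $Q$ is
active.  No facet of $\rho(K)$ containing~$K$ is active, so
$K \in V_{\rho(K)}(\pi_{\rho(K)}\beta)$ by Lemma~\ref{l:proj}(a).  By
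Lemma~\ref{l:least}, $\rho(K)$ is therefore contained in every active
face containing~$K$.  Thus $\rho$ preserves inclusions.  The same lemma
shows that the fiber of~$\rho$ over an active face~$G$ is exactly
$V_G(\pi_G\beta)$.

If $G$ is active and $\pi_G\beta \in G_+$, this fiber is $\{G\}$, and
$\beta \in U_G$.  If $G$ is active and $\pi_G\beta \notin G_+$, then
$\beta \notin U_K$ for every $K$ in the fiber, since the members other
than~$G$ are not active.

Now let $F \neq \zero$ and $\beta \in Q + \ZZ F$.  Then $F$ is active,
so $K \subseteq F$ if and only if $\rho(K) \subseteq F$.  Hence the
faces of~$F$ outside $\Delta_\beta(F)$ form the disjoint union of the
sets $V_G(\pi_G\beta)$, over the active $G \subseteq F$ with
$\pi_G\beta \notin G_+$.  Filter the chain complex of this union by
$\dim\rho(K)$.  The associated graded complex is the direct sum of the
chain complexes of the $V_G(\pi_G\beta)$, which are exact by
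Lemma~\ref{l:visible}.  The set of all faces of~$F$ is acyclic too, and
therefore so is $\Delta_\beta(F)$.
\end{proof}

From now on $U$ is any frame on~$Q$; only the axioms are used.

\begin{lemma}\label{l:cm}
Let $N$ be a $k[Q + \ZZ G]$-module that is a subquotient of a finite
direct sum of modules $k\{\alpha + E_G\}$.  If $N_{U_G}$ is nonzero,
then it is a finitely generated Cohen--Macaulay $k[Q]$-module whose only
associated prime is~$P_G$.  In particular, it has dimension $\dim G$.
\end{lemma}

\begin{proof}
View $k[G]$ as a subring of $k[Q]$.  Its monomials act invertibly
on~$N$, so as a $k[G]$-module
\[
  N_{U_G} \cong \bigoplus_{\gamma}
  N_\gamma \otimes_k k\{U_G \cap (\gamma + \ZZ G)\},
\]
where $\gamma$ runs over representatives of $\ZZ^d/\ZZ G$.  Each
$N_\gamma$ has finite dimension, and (F2) leaves finitely many nonzero
terms.  By (F3), $N_{U_G}$ is finitely generated and Cohen--Macaulay of
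dimension $\dim G$ over $k[G]$.  As $\lambda_G$ is bounded on the
degrees of $N_{U_G}$, some power $P_G^r$ annihilates it.  Since
$k[Q]/P_G^r$ is finite over $k[G]$, the depth and dimension over $k[Q]$
are the same as over $k[G]$.  Finally, Cohen--Macaulay modules have no
embedded primes.
\end{proof}

\section{Zeeman double complex}\label{sec:zeeman}

This section attaches a double complex to every module.  Its rows
compute local cohomology along the faces, and its columns are controlled
by (F4).  Throughout the rest of the paper, $M \neq 0$ is a finitely
generated $Q$-graded module and $J^\bullet$ is its minimal injective
resolution.

For a module~$N$ and a face~$G$, let $L_G(N)$ be the complex with
\[
  L_G^p(N) = \bigoplus_{F \supseteq G,\ \dim F = p} N[\ZZ F],
\]
whose differential consists of the localization maps with signs
$\varepsilon(F,F')$.  Its cohomology $H^p_G(N)$ is a
$k[Q + \ZZ G]$-module, which vanishes for $p < \dim G$.  The complex
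$L_\zero(N)$ is Ishida's, and $H^p_\zero(N) = H^p_\mm(N)$ for every~$N$
\cite[Theorem~6.2.5]{BH}.

\begin{lemma}\label{l:shift}
Let $g \in G$ lie in the relative interior of~$G_+$.  For each
$\beta \in \ZZ^d$ and all $r \gg 0$,
\[
  H^p_G(M)_\beta \cong H^p_\mm(M)_{\beta - rg}.
\]
In particular, $H^p_G(M) = 0$ unless $\depth M \leq p \leq \dim M$.
\end{lemma}

\begin{proof}
If $F \not\supseteq G$, then some $\tau_i$ vanishes on~$F$ and is
positive at~$g$, so $M[\ZZ F]_{\beta - rg} = 0$ for large~$r$.  If
$F \supseteq G$, then $\xx^{rg}$ acts invertibly on $M[\ZZ F]$.  Hence
$L_\zero(M)_{\beta - rg} \cong L_G(M)_\beta$.
\end{proof}

Let $J^\bullet\langle G\rangle$ be the $P_G$-torsion subcomplex of
$J^\bullet[\ZZ G]$.  It consists of the summands of~$J^\bullet$ of the
form $k\{\alpha + E_G\}$.

\begin{lemma}\label{l:bass}
We have $H^{i + \dim G}_G(M) \cong H^i(J^\bullet\langle G\rangle)$.
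Moreover, for every summand $k\{\alpha + E_G\}$ of~$J^i$ there are
$j \leq i$ and a summand $k\{\alpha' + E_G\}$ of~$J^j$ such that
\[
  H^{j + \dim G}_G(M)_{\alpha'} \neq 0, \qquad
  \alpha \in \alpha' + E_G, \qquad
  \lambda_G(\alpha') - \lambda_G(\alpha) \geq i - j.
\]
\end{lemma}

\begin{proof}
The functor $L_G$ is exact.  For $N = k\{\alpha + E_H\}$, the complex
$L_G(N)$ is the tensor product of~$N$ with the cochain complex of
$\{F \mid G \subseteq F \subseteq H\}$.  It is therefore exact unless
$H = G$, in which case it is $N$ placed in degree $\dim G$.  The two
spectral sequences of $L_G(J^\bullet)$ now give the isomorphism.

For the second claim, use induction on~$i$.  The element $\xx^\alpha$ of
the given summand is annihilated by~$P_G$, so it is a cocycle of
$J^\bullet\langle G\rangle$ by minimality.  If its class is nonzero,
take $j = i$ and $\alpha' = \alpha$.  Otherwise it is the coboundary of
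an element of degree~$\alpha$, which by minimality is not annihilated
by~$P_G$.  So $J^{i-1}$ has a summand $k\{\alpha_1 + E_G\}$ with
$\alpha \in \alpha_1 + E_G$ and $\alpha \notin \alpha_1 + \ZZ G$.  Then
$\lambda_G(\alpha_1) - \lambda_G(\alpha) \geq 1$, and the induction
hypothesis applies to that summand.
\end{proof}

\begin{defn}\label{d:zeeman}
The \bem{Zeeman double complex} of a module~$N$ has terms
\[
  D(N)_{pq} = \bigoplus_{\substack{F \supseteq G\\
  \dim F = p,\ \dim G = -q}} N[\ZZ F]_{U_G}.
\]
The horizontal differential~$\delta$ maps the summand $(F,G)$ to
$(F',G)$, when $F$ is a facet of~$F'$, by $(-1)^q\varepsilon(F,F')$
times localization.  The vertical differential~$\partial$ maps $(F,G)$
to $(F,G')$, when $G'$ is a facet of~$G$, by $\varepsilon(G',G)$ times
the inclusion coming from $U_G \subseteq U_{G'}$.  The \bem{Zeeman
spectral sequence} $E^r_{pq}(N)$ is the one that starts with horizontal
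cohomology; it comes from the filtration by $\dim G$.
\end{defn}

The indexing and signs are those of \cite[Definition~3.1]{Mil}, which
goes back to Zeeman \cite{Zee}.  The functor $D$ is exact.  For
fixed~$G$, the summands $(F,G)$ form the complex $L_G(N)_{U_G}$ up to
sign.  Lemmas~\ref{l:cm} and~\ref{l:bass} therefore give the following.

\begin{lemma}\label{l:E1}
The first page of the Zeeman spectral sequence of~$M$ is
\[
  E^1_{pq}(M) = \bigoplus_{\dim G = -q} H^p_G(M)_{U_G}.
\]
Each nonzero summand is finitely generated, $P_G$-coprimary, and
Cohen--Macaulay of dimension $\dim G$. \qed
\end{lemma}

For any module~$N$, define $\Gamma_U N \subseteq N$ by
\[
  (\Gamma_U N)_\beta = \{y \in N_\beta \mid
  y \text{ maps to zero in } N[\ZZ F] \text{ whenever }
  \beta \notin U_F\}.
\]
By (F1), this is a submodule, functorial in~$N$, and
\begin{equation}\label{eq:gamma}
  \Gamma_U M = M, \qquad
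  \Gamma_U\, k\{\alpha + E_G\} = k\{U_G \cap (\alpha + E_G)\}.
\end{equation}
Let $\iota_N\colon \Gamma_U N \to \tot D(N)$ send $y$ to the element
whose $(F,F)$ component is the image of
$(-1)^{\dim F(\dim F+1)/2}\, y$ in $N[\ZZ F]$, for each~$F$.  That image
lies in $N[\ZZ F]_{U_F}$ by the definition of~$\Gamma_U$.  When $G$ is a
facet of~$F$, the two contributions to the $(F,G)$ component of
$(\delta + \partial)\iota_N(y)$ cancel.  So $\iota_N$ is a natural map
of complexes, with $\Gamma_U N$ in degree~$0$.

\begin{prop}\label{p:tot}
The map $\iota_N$ is a quasi-isomorphism if $N$ is $Q$-graded, and also
if $N$ is an indecomposable injective.
\end{prop}

\begin{proof}
Let $N$ be $Q$-graded.  For fixed~$F$, the summands $(F,G)$ form a
complex under~$\partial$.  Its degree~$\beta$ part is
$N[\ZZ F]_\beta$ tensored with the chain complex of $\Delta_\beta(F)$.
The first factor vanishes unless $\beta \in Q + \ZZ F$, so by (F4) this
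complex is exact when $F \neq \zero$.  Hence the summands with
$F \neq \zero$ form an exact subcomplex of $\tot D(N)$.  The quotient
is~$N$, and $\iota_N$ is a section of the projection.

Now let $N = k\{\alpha + E_H\}$.  The nonzero summands have
$G \subseteq F \subseteq H$, and $L_G(N)$ is exact for $G \neq H$, as in
the proof of Lemma~\ref{l:bass}.  So the summands with $G \neq H$ form
an exact subcomplex.  The quotient is $N_{U_H} = \Gamma_U N$, and
$\iota_N$ is a section up to sign.
\end{proof}

In particular, $E^\infty_{pq}(M)$ vanishes for $p + q \neq 0$, and the
modules $E^\infty_{p,-p}(M)$ for $p = 0,1,2,\ldots$ are the successive
quotients of an increasing filtration of~$M$.

\section{Framed irreducible resolutions}\label{sec:irr}

\begin{defn}\label{d:irr}
A \bem{framed irreducible module} is a nonzero module of the form
$k\{U_G \cap (\alpha + E_G)\}$.  A \bem{framed irreducible resolution}
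of~$M$ is an exact sequence $0 \to M \to \WW^0 \to \WW^1 \to \cdots$ in
which each $\WW^i$ is a finite direct sum of such modules.
\end{defn}

A framed irreducible module lies in an indecomposable injective, so its
zero submodule is irreducible.  By Lemma~\ref{l:cm} it is finitely
generated and Cohen--Macaulay of dimension $\dim G$.  Replacing $U_G$
by~$Q$ in the definition gives exactly the quotients of $k[Q]$ by
irreducible monomial ideals \cite[Lemma~2.2 and Remark~2.5]{Mil}.

\begin{thm}\label{t:res}
Let $\WW^\bullet = \Gamma_U J^\bullet$ be the subcomplex of~$J^\bullet$
obtained by replacing each summand $k\{\alpha + E_G\}$ with
$k\{U_G \cap (\alpha + E_G)\}$.
\begin{enumerate}
\item
$\WW^\bullet$ is a framed irreducible resolution of~$M$.
\item
$\WW^i = 0$ for $i \gg 0$.
\item
Every framed irreducible resolution of~$M$ is isomorphic to the direct
sum of $\WW^\bullet$ and a split exact complex.
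\end{enumerate}
\end{thm}

\begin{proof}
(1) By \eqref{eq:gamma} and the naturality of~$\iota$, there is a
commutative square
\[
\begin{array}{ccc}
  M & \longrightarrow & \Gamma_U J^\bullet\\
  \downarrow & & \downarrow\\
  \tot D(M) & \longrightarrow & \tot D(J^\bullet).
\end{array}
\]
The bottom map is a quasi-isomorphism because $D$ is exact.  Both
vertical maps are quasi-isomorphisms by Proposition~\ref{p:tot}, applied
to~$M$ and to each~$J^i$.  (Only finitely many terms contribute to each
total degree.)  Hence the top map is a quasi-isomorphism.

(2) Let $k\{\alpha + E_G\}$ be a summand of~$J^i$, and suppose
$u \in U_G \cap (\alpha + E_G)$.  Take $j$ and $\alpha'$ as in
Lemma~\ref{l:bass}.  Then $j \leq d$, so there are only finitely many
possibilities for the summand $k\{\alpha' + E_G\}$.  Also
$u \in U_G \cap (\alpha' + E_G)$, and
\[
  i - j \;\leq\; \lambda_G(\alpha') - \lambda_G(\alpha)
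  \;\leq\; \lambda_G(\alpha') - \lambda_G(u).
\]
By (F2), $\lambda_G$ takes finitely many values on
$U_G \cap (\alpha' + E_G)$.  So $i$ is bounded.

(3) Since localization is exact, the modules~$N$ with $\Gamma_U N = N$
are closed under submodules, quotients, and finite direct sums.  They
form an abelian category, and $\Gamma_U$ is right adjoint to its exact
inclusion into all modules.  Hence $\Gamma_U$ preserves injectives, and
framed irreducible resolutions are injective resolutions in this
category.  The kernel of $J^i \to J^{i+1}$ is essential in~$J^i$, so its
intersection with $\WW^i$ is essential in~$\WW^i$.  Thus $\WW^\bullet$
is the minimal injective resolution of~$M$ in this category.  The claim
is the usual splitting property of minimal injective resolutions.
\end{proof}

We call $\WW^\bullet$ the \bem{minimal framed irreducible resolution}
of~$M$.  Its multiplicities are graded Bass numbers of~$M$; the frame
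only decides which Bass numbers are recorded.

\begin{example}\label{e:square2}
In Example~\ref{e:square}, let $M = k\{a \in Q \mid a_1 \leq 1\}$.  This
is the two-dimensional irreducible quotient of
\cite[Example~2.5]{Yan}, and it is its own ordinary irreducible
resolution.  The framed irreducible module
$\WW^0 = k\{a \in U_{F_1} \mid a_1 \leq 1\}$ has just one more monomial
than~$M$, with exponent $\beta = (1,0,-1,0)$.  Since
$U_\zero \cap (\beta - Q) = \{\beta\}$, the minimal framed irreducible
resolution is
\[
  0 \to M \to \WW^0 \to k\{\beta\} \to 0.
\]
The zero-dimensional term in cohomological degree~$1$ records that
$\depth M = 1$.
\end{example}

\section{Characterization of Cohen--Macaulay modules}\label{sec:cm}

\begin{defn}\label{d:linear}
Let $n = \dim M$.  A \bem{linear Cohen--Macaulay resolution} of~$M$ is
an exact sequence $0 \to M \to L^0 \to \cdots \to L^n \to 0$ in which
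each $L^i$ is a finite direct sum of finitely generated coprimary
Cohen--Macaulay modules of dimension $n - i$.  A framed or ordinary
irreducible resolution is \bem{linear} if all irreducible summands in
cohomological degree~$i$ have dimension $n - i$.
\end{defn}

\begin{thm}\label{t:cm}
Let $Q$ be any affine semigroup with $Q \cap -Q = \{\zero\}$, and let
$U$ be a frame on~$Q$.  Let $M \neq 0$ be a finitely generated
$Q$-graded module of dimension~$n$, with minimal framed irreducible
resolution~$\WW^\bullet$.  Then
\begin{align*}
  \depth M
  &= \min\{\, p \mid E^1_{pq}(M) \neq 0 \text{ for some } q \,\}\\
  &= \min\{\, i + \dim\WW \mid
  \WW \text{ is an indecomposable summand of } \WW^i \,\}.
\end{align*}
Moreover, the following are equivalent.
\begin{enumerate}
\item\label{i:local}
$H^p_G(M)_\beta = 0$ for all faces~$G$, all $\beta \in U_G$, and all
$p < n$.
\item\label{i:column}
$E^1(M)$ is concentrated in the column $p = n$.
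\item\label{i:E1}
The complex $E^1(M)$, indexed by total degree, is a linear
Cohen--Macaulay resolution of~$M$.
\item\label{i:lin}
$M$ has a linear Cohen--Macaulay resolution.
\item\label{i:irr}
For all~$i$, every indecomposable summand of $\WW^i$ has dimension at
least $n - i$.
\item\label{i:cm}
$M$ is Cohen--Macaulay.
\end{enumerate}
\end{thm}

\begin{proof}
Call the two minima $t_1$ and~$t_2$.  Lemmas~\ref{l:shift}
and~\ref{l:E1} give $\depth M \leq t_1$.

To see that $t_1 \leq t_2$, let $k\{U_G \cap (\alpha + E_G)\}$ be a
nonzero summand of~$\WW^i$.  Take $j \leq i$ and $\alpha'$ as in
Lemma~\ref{l:bass}.  The set $U_G$ meets $\alpha' + E_G$, and it is
stable under adding~$Q$, so it meets $\alpha' + \ZZ G$.  The module
$H^{j + \dim G}_G(M)$ is nonzero in every degree of this coset, because
the monomials of~$G$ act invertibly on it.  Hence column $j + \dim G$ of
$E^1(M)$ is nonzero, and $t_1 \leq i + \dim G$.

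Finally, $\WW^\bullet$ is a finite resolution whose summands are
Cohen--Macaulay, so $t_2 \leq \depth M$ by the depth lemma.  This proves
the formulas.

(\ref{i:local}) $\Leftrightarrow$ (\ref{i:column}): Use
Lemma~\ref{l:E1}.  The columns $p > n$ vanish by Lemma~\ref{l:shift}.

(\ref{i:column}) $\Rightarrow$ (\ref{i:E1}): With a single column we
have $E^2 = E^\infty$.  By Proposition~\ref{p:tot}, the cohomology of
that column is $M$ in total degree~$0$ and zero elsewhere.  Its term in
total degree~$i$ is $\bigoplus_{\dim G = n-i} H^n_G(M)_{U_G}$, which has
the required form by Lemma~\ref{l:E1}.

(\ref{i:E1}) $\Rightarrow$ (\ref{i:lin}): Immediate.

(\ref{i:lin}) $\Rightarrow$ (\ref{i:cm}): Apply the depth lemma.

(\ref{i:cm}) $\Rightarrow$ (\ref{i:local}) and
(\ref{i:cm}) $\Leftrightarrow$ (\ref{i:irr}): These follow from the two
formulas for the depth.
\end{proof}

\begin{remark}\label{r:strict}
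In this generality one cannot ask for a resolution that is both linear
and irreducible.  The Cohen--Macaulay module $k[x,y]/(x,y)^2$ has
dimension zero, so it would be its own linear resolution.  But it is
indecomposable and has a two-dimensional socle.  Condition~(\ref{i:lin})
keeps the exact dimensions, and condition~(\ref{i:irr}) keeps the
irreducible summands.
\end{remark}

For radical ideals both features can be kept well beyond the normal
case.  Recall that $Q$ is \bem{seminormal} if $2\beta, 3\beta \in Q$
implies $\beta \in Q$.

\begin{cor}\label{c:semi}
Let $Q$ be seminormal, and let $M = k[Q]/I$ for a radical monomial
ideal~$I$.  Then $M$ is Cohen--Macaulay if and only if its minimal
framed irreducible resolution is linear.  If $Q$ is normal, then this
resolution is the minimal irreducible resolution of \cite{Mil}, and from
$E^1$ onward the spectral sequence of~$M$ is the $\ZZ^d$-graded Zeeman
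spectral sequence of \cite{Mil}.
\end{cor}

\begin{proof}
Bruns, Li, and R\"omer showed that $H^p_\mm(M)_\beta = 0$ for all~$p$
and all $\beta \notin -Q_+$ \cite[Theorem~4.3 and its proof]{BLR}.  By
Lemma~\ref{l:shift}, each $H^p_G(M)$ therefore lives in degrees in
$\RR G - Q_+$.

Let $k\{U_G \cap (\alpha + E_G)\}$ be a nonzero summand of~$\WW^i$, let
$u$ be one of its degrees, and take $j$ and $\alpha'$ as in
Lemma~\ref{l:bass}.  Then $\alpha'$ lies in $\RR G - Q_+$, and hence so
does~$u$.  By (F2) we get $u \in G_+$.  Thus
\[
  0 = \lambda_G(u) \leq \lambda_G(\alpha)
  \leq \lambda_G(\alpha') - (i - j) \leq -(i-j).
\]
So $j = i$ and $H^{i + \dim G}_G(M) \neq 0$.  If $M$ is Cohen--Macaulay,
Lemma~\ref{l:shift} gives $i + \dim G = \dim M$, which is linearity.
The converse is contained in Theorem~\ref{t:cm}.

Now let $Q$ be normal, so that $G_+ \cap \ZZ^d = G$.  We have just seen
that $\WW^\bullet$ is $Q$-graded.  It contains the $Q$-graded part
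of~$J^\bullet$ by (F1), so the two coincide.

Let $\Delta$ be the complex of faces~$F$ with $I \subseteq P_F$.  By
(F2), the part of $M[\ZZ F]_{U_G}$ in degrees outside~$G$ is a
submodule.  The quotient is $k[G]$ if $F \in \Delta$, and zero
otherwise.  These submodules are preserved by $\delta$ and~$\partial$,
and the quotient of $D(M)$ by them is the double complex $D(\Delta)$ of
\cite[Definition~3.1]{Mil}.  The quotient map induces an isomorphism
on~$E^1$, because $H^p_G(M)_{U_G}$ lives in degrees in
$U_G \cap (\RR G - Q_+) = G$.
\end{proof}

The next result determines exactly when the frame can be dispensed
with.  The implication (\ref{s:simp}) $\Rightarrow$ (\ref{s:depth}) is
Yanagawa's \cite[Theorem~2.6]{Yan}, recovered here as a case of
Theorem~\ref{t:cm}.  The proof of the converse generalizes
Example~\ref{e:square2}.

\begin{thm}\label{t:sharp}
The following conditions on $Q$ and~$k$ are equivalent.
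\begin{enumerate}
\item\label{s:simp}
The cone $Q_+$ is simplicial and $k[Q]$ is Cohen--Macaulay.
\item\label{s:frame}
The constant family $U_G = Q$ is a frame.
\item\label{s:depth}
Formula \eqref{eq:depth} holds for the ordinary minimal irreducible
resolution of every nonzero finitely generated $Q$-graded module.
\item\label{s:lin}
Every monomial quotient $k[Q]/I$ that has a linear ordinary irreducible
resolution is Cohen--Macaulay.
\end{enumerate}
\end{thm}

\begin{proof}
(\ref{s:simp}) $\Rightarrow$ (\ref{s:frame}): Axiom (F1) and the first
part of (F2) are clear.  So is (F4), since $\Delta_\beta(F)$ is empty or
consists of all faces of~$F$.  As $\lambda_G$ is bounded on
$Q \cap (\alpha + E_G)$, each element of this set is the sum of an
element of~$G$ and a bounded number of generators of~$Q$.  This gives
the rest of (F2) and the finite generation in (F3).  Choose one nonzero
element of~$Q$ on each of the $d$ rays.  The corresponding monomials
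form a system of parameters, hence a regular sequence on $k[Q]$ in any
order.  Those lying in~$G$ form a system of parameters for $k[G]$.  They
are a regular sequence on the span of each nonempty slice, which is a
direct summand of $k[Q]$ over $k[G]$.  This proves (F3).

(\ref{s:frame}) $\Rightarrow$ (\ref{s:depth}): Apply
Theorem~\ref{t:cm} to the constant frame.

(\ref{s:depth}) $\Rightarrow$ (\ref{s:lin}): The minimal irreducible
resolution is a direct summand of any other \cite[Theorem~2.4]{Mil}, so
it is linear if some irreducible resolution is.

(\ref{s:lin}) $\Rightarrow$ (\ref{s:simp}): A quotient by an irreducible
monomial ideal is its own linear irreducible resolution, so all such
quotients are Cohen--Macaulay.  In particular $k[Q]$ is.  Suppose that
$Q_+$ is not simplicial.  Then some facet, say~$F_1$, misses at least
two rays.  Indeed, otherwise each ray would have a functional~$\tau_i$
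that is positive on it and zero on all other rays, and the rays would be
linearly independent.

On a cross-section polytope of~$Q_+$, the function $\tau_1$ is thus
positive at two or more vertices.  Either its maximum is attained along
an edge, or one of these vertices is not maximal and has an edge along
which $\tau_1$ increases.  In both cases we get a two-dimensional
face~$G$ with $G \cap F_1 = \zero$.  Pick nonzero $g, g' \in Q$ on its
two rays, so that $\tau_1(g), \tau_1(g') > 0$.

The normalization of $k[Q]$ is finite over $k[Q]$, so there is $c \in Q$
with $c + (Q_+ \cap \ZZ^d) \subseteq Q$.  Take $b \in F_1$ with
$\tau_i(b) > 0$ for all $i \neq 1$.  For large~$s$, the point
$\beta = sb - g$ satisfies $\tau_i(\beta) \geq \tau_i(c)$ for
$i \neq 1$, while $\tau_1(\beta) < 0$.  Hence $\beta \notin Q$, but
$\beta + rg$ and $\beta + rg'$ lie in~$Q$ for large~$r$.  The module
$N = k\{Q \cap (\beta + E_G)\}$ is a two-dimensional quotient of $k[Q]$
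by an irreducible ideal, and $\xx^{rg}, \xx^{rg'}$ is a system of
parameters for it.  In~$N$ we have
\[
  \xx^{rg'} \cdot \xx^{\beta + rg} = \xx^{rg} \cdot \xx^{\beta + rg'},
\]
although $\xx^{\beta + rg} \notin \xx^{rg} N$ because $N_\beta = 0$.  So
$N$ is not Cohen--Macaulay, a contradiction.
\end{proof}

The module~$M$ is \bem{sequentially Cohen--Macaulay} if it has a
filtration $0 = M^{(-1)} \subseteq M^{(0)} \subseteq \cdots \subseteq
M^{(n)} = M$ in which $M^{(p)}/M^{(p-1)}$ is zero or Cohen--Macaulay of
dimension~$p$.  Miller predicted that this property should correspond to
collapse of the Zeeman spectral sequence at~$E^2$
\cite[Remark~4.5]{Mil}.  For squarefree modules over normal semigroup
rings, Yanagawa proved a criterion of this kind in terms of linear
strands \cite[Section~3]{Yan}.  With collapse understood to mean
$E^2 = E^\infty$, the $\ZZ^d$-graded statement holds in general.

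\begin{thm}\label{t:seq}
In the setting of Theorem~\ref{t:cm}, the module~$M$ is sequentially
Cohen--Macaulay if and only if $E^2(M) = E^\infty(M)$.
\end{thm}

\begin{proof}
Let $\Lambda_p(M)$ be column~$p$ of $E^1(M)$, indexed by total degree,
so that it occupies degrees $0,\ldots,p$.  The limit $E^\infty(M)$ lies
in total degree~$0$, and all differentials raise total degree by one.
Hence $E^2 = E^\infty$ if and only if every $\Lambda_p(M)$ is exact in
positive degrees.

If this holds, then $\Lambda_p(M)$ resolves $E^\infty_{p,-p}(M)$.  Its
term in degree~$i$ is zero or Cohen--Macaulay of dimension $p - i$, by
Lemma~\ref{l:E1}.  The depth lemma shows that $E^\infty_{p,-p}(M)$ is
zero or Cohen--Macaulay of dimension~$p$.  These modules are the
successive quotients of an increasing filtration of~$M$, as required.

Conversely, let $M^{(\bullet)}$ be a filtration as in the definition.
Then $\dim M^{(p-1)} < p$ and $\depth M/M^{(p)} > p$.  By
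Lemma~\ref{l:shift} and the long exact sequences for $H^\bullet_G$, the
natural maps
\[
  \Lambda_p(M) \longleftarrow \Lambda_p(M^{(p)})
  \longrightarrow \Lambda_p(M^{(p)}/M^{(p-1)})
\]
are isomorphisms.  The last complex is exact in positive degrees by
Theorem~\ref{t:cm}.
\end{proof}

\section{Remarks and further directions}\label{sec:further}

Without truncation, the column $E^1_{n,\bullet}(M)$ of a
Cohen--Macaulay module is a graded form of its Cousin complex, whose
exactness is a classical criterion \cite{Sha}.  The terms of a Cousin
complex are rarely finitely generated.  A frame cuts out a subcomplex
that is still a resolution and has finitely generated Cohen--Macaulay
terms, and one frame serves all $Q$-graded modules at once.  Two earlier
uses of truncation are related.  Helm and Miller compute initial
segments of injective resolutions by means of irreducible resolutions
\cite{HM}.  Yanagawa represents the dualizing complex of a seminormal
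semigroup ring by a complex of finitely generated modules indexed by the
faces \cite{YanSemi}.

For $M = k[Q]/I$, condition~(\ref{i:local}) of Theorem~\ref{t:cm} is
topological.  The space $H^p_G(M)_\beta$ is the cellular cohomology of
the set of faces $F \supseteq G$ for which $\xx^\beta$ is a nonzero
element of $M[\ZZ F]$.  Criteria of this type, derived from the Ishida
complex, were given by Trung and Hoa for $I = 0$ \cite{TH}, and by
Matusevich and Yu for arbitrary monomial ideals \cite{MY}.  The new
content of Theorem~\ref{t:cm} lies in the resolutions: the depth
formulas and conditions (\ref{i:E1})--(\ref{i:irr}).

The frame of Theorem~\ref{t:frame} depends on choices, and the constants
in Lemma~\ref{l:proj} are far from economical.  We do not know whether
every~$Q$ has a distinguished frame, such as the one in
Example~\ref{e:square}.  Small frames would be useful in computations,
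since they record fewer Bass numbers and so give smaller resolutions.

\end{document}
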